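\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Growth rates of right-angled Coxeter groups]{Perron numbers, independence polynomials and growth rates of right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth rate of a right-angled Coxeter group of exponential growth is known to be a Perron number. In this paper, we ask which numbers occur. We attach to the problem an explicit closed set $\Sigma\subseteq\mathbb{C}$ and prove that, for a positive algebraic integer $\beta$, some number $n\beta-1$ with $n\in\mathbb{N}$ is such a growth rate if and only if $\beta/\beta'\notin\Sigma$ for all other Galois conjugates $\beta'$ of $\beta$. In every degree, the multiplier $n$ is unnecessary for all large $\beta$ which satisfy this condition with a fixed margin. We also determine all limit points of the set of growth rates. They consist of an explicit increasing sequence together with the half-line $[\rho^4,\infty)$, where $\rho$ is the real root of $x^3-x-1$. The same results hold, after an affine change of variable, for partially commutative monoids and right-angled Artin groups.
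\end{abstract}

\maketitle

\section{Introduction}
Growth rates of Coxeter groups are a rich source of special algebraic integers. Salem and Pisot numbers arise from reflection groups of low-dimensional hyperbolic spaces, and in general one meets Perron numbers, that is, real algebraic integers greater than $1$ which exceed the moduli of their other conjugates. In particular, the growth rate of a right-angled Coxeter group of exponential growth is a Perron number (see \cite{KT18} for this theorem and its history, and \cite{Cs13,GS00,Gu18} for partially commutative monoids).

Our aim is to answer the converse question: which numbers are growth rates of right-angled Coxeter groups? The closest earlier results known to us are the following.
\begin{itemize}
\item By Lind's theorem \cite{Li84}, every Perron number is the spectral radius of a non-negative integer matrix. Together with a theorem of Lavall\'ee and Reutenauer (see \cite[Theorem 11.1]{Gu18}), this makes every Perron number the growth rate of a partially commutative monoid, provided the generators may have different lengths.
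\item For the standard length there are obstructions. Not every Salem number is the growth rate of a cocompact hyperbolic Coxeter group \cite{KL20}. Oh \cite{Oh26} studies which Salem polynomials are growth polynomials of right-angled Coxeter groups, and shows that no growth rate lies strictly between $1$ and the golden ratio.
\item Hoffman \cite{Ho72} and Shearer \cite{Sh89} determined the limit points of spectral radii of graphs. Applied to line graphs of trees, Shearer's theorem shows that our growth rates are dense in $[1+\sqrt5,\infty)$.
\end{itemize}

Let $G$ be a finite simple graph. The right-angled Coxeter group $W_G$ is generated by involutions $s_v$, one for each vertex, where $s_u$ and $s_v$ commute if $u$ and $v$ are not adjacent. Its growth rate with respect to these generators is
$$\tau(G)=\beta(G)-1,$$
where $1/\beta(G)$ is the smallest positive zero of $I(G,-x)$ and $I(G,x)$ is the independence polynomial. The number $\beta(G)$ is itself the growth rate of the partially commutative monoid of $G$, and we mostly work with it.

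We first treat the arithmetic side of the question. In Section~\ref{sec:sigma} we define a closed set $\Sigma\subseteq\mathbb{C}$. It contains the unit disc and the negative axis, and its non-real points, all of modulus less than $e^2$, are described by two explicit inequalities. For a positive algebraic integer $\beta$ we prove (see Theorem~\ref{thm:real} and its corollary)
$$n\beta-1=\tau(G)\ \text{ for some $n\in\mathbb{N}$ and some $G$}\iff \beta/\beta'\notin\Sigma\ \text{ for all conjugates }\beta'\neq\beta .$$
Moreover, one can take $n=1$ as soon as $\beta$ is large in terms of its degree and of the margin by which the ratios avoid $\Sigma$. We do not decide the remaining individual numbers, namely those which are small compared with their degree and margin, and our bound for ``large'' is not effective.

The topological side of the question is settled completely. Let $\rho\approx1.3247$ be the real root of $x^3=x+1$. The set of limit points of $\{\tau(G)\}$ is (see Theorem~\ref{thm:limit})
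$$\{3\}\ \cup\ \{1+\lambda_j+\lambda_j^{-1}: j\geq3\}\ \cup\ \{1+\mu+\mu^{-1}\}\ \cup\ [\rho^4,\infty),$$
where $\lambda_j>1$ and $\mu>1$ are defined by $\lambda_j^{j}(\lambda_j^3-\lambda_j-1)=-1$ and $\mu^4=\mu+1$. Thus density begins exactly at $\rho^4\approx3.0796$, below the value $1+\sqrt5\approx 3.2361$ given by Shearer's theorem.

\medskip
The paper is organized as follows. Section~\ref{sec:heaps} collects what we need about heaps and growth series. In Section~\ref{sec:sigma} we describe $\Sigma$ and show that the conjugates of a growth rate avoid it. Section~\ref{sec:real} contains the construction of graphs with prescribed growth rate. Finally, the limit points are determined in Section~\ref{sec:limit}.

\section{Heaps, independence polynomials and growth rates}\label{sec:heaps}

\subsection{}
All graphs are finite and simple. We write $P_k$, $C_k$ and $K_k$ for the path, the cycle and the complete graph on $k$ vertices, and $N[v]$ for the closed neighbourhood of a vertex $v$. For positive weights $p=(p_v)$ on the vertices of $G$ we set
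$$I(G,zp)=\sum_{U\text{ independent}}z^{|U|}\prod_{v\in U}p_v ,$$
and $I(G,x)$ is the case $p_v=1$, $z=x$. This polynomial is multiplicative on disjoint unions, and
\begin{equation}\label{rec}
I(G,-zp)=I(G-v,-zp)-zp_v\,I(G-N[v],-zp).
\end{equation}
The join $G\vee H$ is the disjoint union with all edges between $G$ and $H$ added. It satisfies $I(G\vee H,x)=I(G,x)+I(H,x)-1$.

We repeatedly use Pringsheim's theorem: if a power series with non-negative coefficients has finite positive radius of convergence, then this radius is a singular point.

\subsection{}\label{sub:basic}
Let $M(G)$ be the monoid generated by the vertices of $G$, in which non-adjacent vertices commute. Its elements are the heaps over $G$. The inversion lemma of Cartier--Foata and Viennot \cite{CF69,Vi89} (see \cite[Section 2.7]{CKV25} for the form used here) states that, for any set $N$ of vertices,
\begin{equation}\label{inv}
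\frac{I(G-N,-zp)}{I(G,-zp)}=\sum_{h}z^{|h|}p(h).
\end{equation}
The sum runs over the elements $h\in M(G)$ all of whose possible last letters lie in $N$, and $p(h)$ is the product of the weights of the letters of $h$.

We call $(G,p)$ \emph{subcritical} if $I(G,-zp)>0$ for all $z\in[0,1]$. For a non-empty graph $G$, formula \eqref{inv} and Pringsheim's theorem show that $I(G,-x)$ has a smallest positive zero, which we denote by $1/\beta(G)$. The number $\beta(G)$ is an algebraic integer. For the empty graph we put $\beta=0$, and $1/\beta=\infty$. The following facts are well known \cite{Cs13,SS05}.

\begin{lem}
\begin{enumerate}
\item If $(G,p)$ is subcritical, then the ratios \eqref{inv} are non-decreasing on $[0,1]$ and every subgraph of $G$ is subcritical. In particular, $\beta(H)\leq\beta(G)$ for every subgraph $H$.
\item If $G$ is connected and $H$ is a proper induced subgraph, then $\beta(H)<\beta(G)$.
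\end{enumerate}
\end{lem}
\begin{proof}
By Pringsheim's theorem the series $1/I(G,-zp)$ converges at $z=1$. It dominates the series \eqref{inv} coefficientwise. It also dominates $1/I(H,-zp)$, because $M(H)$ is a quotient of a submonoid of $M(G)$. This gives (1).

For (2), put $x=1/\beta(G)$. By (1), $I(G[S],-x)\geq0$ for every set $S$ of vertices. Let $S$ be minimal with $I(G[S],-x)=0$. If $S$ is not the whole vertex set, choose $v\notin S$ with a neighbour in $S$. Then \eqref{rec} gives $I(G[S\cup\{v\}],-x)<0$, which is impossible.
\end{proof}

\subsection{}
The growth series of $W_G$ is $1/I\big(G,-t/(1+t)\big)$; see \cite[Proposition 17.4.2]{Da08}, and \cite[Section 6]{CKV25} for a multivariate version. Its radius of convergence is its smallest positive pole, whence $\tau(G)=\beta(G)-1$. In the same way, the growth series $1/I\big(G,-2t/(1+t)\big)$ of the right-angled Artin group \cite{AP14} gives the growth rate $2\beta(G)-1$. So each statement about $\beta(G)$ below applies to the monoid and to both groups.

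\section{Sectors and the Galois conjugates of a growth rate}\label{sec:sigma}

\subsection{}
By a \emph{sector} we mean a set
$$\cC=\{se^{i\varphi}: s\geq0,\ -b\leq\varphi\leq a\},\qquad a,b\in[0,\pi/2].$$
These are exactly the closed convex cones which contain $1$ and lie in the closed right half-plane.

\begin{defn}
Let $\Sigma$ be the set of all $z\in\mathbb{C}$ for which there is a sector $\cC$ with
\begin{equation}\label{sigma}
1-ze^{-c}\in\cC\quad\text{for all }c\in\cC .
\end{equation}
\end{defn}

The choice $a=b=\pi/2$ shows that $\Sigma$ contains the closed unit disc, and $a=b=0$ shows that it contains $(-\infty,1]$. Since $(a,b)$ ranges over a compact set and \eqref{sigma} passes to limits, $\Sigma$ is closed.

\subsection{}\label{sub:explicit}
Membership in $\Sigma$ can be tested as follows.

\begin{prop}
A real number $z$ lies in $\Sigma$ if and only if $z\leq1$. Let $z$ be non-real and $\delta=\pi-|\arg z|$. Then $z\in\Sigma$ if and only if there are $a,b\in(0,\pi/2]$ with $a+b\geq\delta$ and
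\begin{align}
\log|z|&\leq(a+b-\delta)\cot a+\log(\sin b/\sin a),\label{in1}\\
\log|z|&\leq(a+b+\delta)\cot b+\log(\sin a/\sin b).\label{in2}
\end{align}
In particular, the non-real points of $\Sigma$ have modulus less than $e^2$.
\end{prop}
\begin{proof}
The real case follows by taking $c=0$ in \eqref{sigma}. If $|z|\leq1$, both conditions hold with $a=b=\pi/2$. So let $|z|>1$ and, by symmetry, $\operatorname{Im}z>0$. A sector satisfying \eqref{sigma} contains $1-z$, so $b>0$. Then $ze^{-c}$ takes every argument, so $a>0$ as well.

For such a sector, $1-u\in\cC$ means that $\operatorname{Im}(ue^{ib})\leq\sin b$ and $-\operatorname{Im}(ue^{-ia})\leq\sin a$. Put $m(y)=y\cot a$ for $y\geq0$ and $m(y)=-y\cot b$ for $y\leq0$, so that $\cC=\{\xi+iy:\xi\geq m(y)\}$. Then \eqref{sigma} says that, for all $y\in\R$,
$$h_1(y):=e^{-m(y)}\sin(y+\delta-b)\leq\frac{\sin b}{|z|},\qquad h_2(y):=-e^{-m(y)}\sin(y+\delta+a)\leq\frac{\sin a}{|z|}.$$

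Suppose that $a+b\geq\delta$. Differentiating on both half-lines, we find that $h_1$ attains its maximum at $a+b-\delta$ or at $-\pi-\delta$, and that $h_2$ attains its maximum at $-(a+b+\delta)$ or at $\pi-\delta$. These four points give, respectively, the inequality \eqref{in1}, the inequality $\log|z|\leq(\pi+\delta)\cot b$, the inequality \eqref{in2}, and the inequality $\log|z|\leq(\pi-\delta)\cot a$. By concavity of $\log\sin$,
$$\log(\sin b/\sin a)\leq(b-a)\cot a\leq(\pi-a-b)\cot a .$$
Hence the fourth inequality follows from \eqref{in1}. In the same way the second follows from \eqref{in2}.

Suppose now that \eqref{sigma} holds with $a+b<\delta$. We still get \eqref{in2} from $h_2$. The value $h_1(0)$ gives $|z|\sin(\delta-b)\leq\sin b$, and hence $\delta-b<b$. Replace $a$ by the larger angle $\delta-b$. Then \eqref{in1} holds, and \eqref{in2} persists because its right hand side increases with $a$.

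It remains to bound $|z|$. If $a$ or $b$ equals $\pi/2$, the inequalities give $|z|\leq1$. Otherwise multiply \eqref{in1} by $\tan a$ and \eqref{in2} by $\tan b$, and add. Since $(\tan a-\tan b)\log(\sin b/\sin a)\leq0$, we obtain
$$(\tan a+\tan b)\log|z|\leq2(a+b)<2(\tan a+\tan b).\qedhere$$
\end{proof}

\subsection{}\label{sub:nec}
We now show that $\Sigma$ obstructs growth rates. The proof traps the ratios in \eqref{rec} in an invariant region, a method developed for graphs of bounded degree in \cite{BC18,BCSV22,We06}. Here each ratio is normalized by its value at the first zero.

\begin{prop}
Let $\beta=\beta(G)$. Then $\beta/\beta'\notin\Sigma$ for every conjugate $\beta'\neq\beta$.
\end{prop}
\begin{proof}
Passing to a component, we may assume that $G$ is connected, with vertex set $V$. Put $Z_S(z)=I(G[S],-z/\beta)$. Then $Z_V(\beta/\beta')=0$, so it suffices to prove that $Z_V(z)\neq0$ for $z\in\Sigma\setminus\{1\}$. Let $\cC$ satisfy \eqref{sigma}. For $c\in\cC$ we have
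$$\log(1+c)=\int_0^1\frac{c}{1+sc}\,ds\in\cC,$$
and the real part of this number is positive unless $c=0$. By Lemma~\ref{sub:basic}, $Z_S(1)>0$ for $S\neq V$.

\textit{Claim:} For $v\in S\neq V$ we have $Z_S(z)\neq0$, and there is $c\in\cC$ with
$$\frac{Z_S(z)}{Z_{S-v}(z)}=(1+c)\,\frac{Z_S(1)}{Z_{S-v}(1)}.$$

Let $v\in S\subseteq V$, and assume the claim for all proper subsets of $S$. Deleting the neighbours of $v$ from $S-v$ one at a time, and using \eqref{rec}, we get
$$\frac{Z_S(z)}{Z_{S-v}(z)}=1-yze^{-c'},\qquad y=\frac{Z_{S\setminus N[v]}(1)}{\beta Z_{S-v}(1)},\qquad c'=\sum_i\log(1+c_i)\in\cC,$$
with $c_i\in\cC$. If $S\neq V$, then $1-y=Z_S(1)/Z_{S-v}(1)>0$, and the claim holds with $c=\frac{y}{1-y}(1-ze^{-c'})$.

If $S=V$, then $y=1$, so $Z_V(z)=0$ would give $z=e^{c'}$. As $z\neq1$, we would have $\operatorname{Re}c'>0$. For small $\eta>0$ the number $1-ze^{-(1-\eta)c'}=1-e^{\eta c'}$ would then have negative real part, contrary to \eqref{sigma}.
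\end{proof}

\begin{example}
The other two conjugates of $\rho$ have modulus $\rho^{-1/2}$ and real part $-\rho/2$. For $z=\rho/\rho'$ this gives $\delta<\pi/4$ and $\log|z|=\frac12\log(1+\rho)<\pi/4$. So \eqref{in1} and \eqref{in2} hold with $a=b=\pi/4$. Hence none of the numbers $n\rho-1$, $n\in\mathbb{N}$, is the growth rate of a right-angled Coxeter group, although for large $n$ they are Perron numbers with no other real conjugate.
\end{example}

\section{Weighted graphs and the realization of Perron numbers}\label{sec:real}

\subsection{}
The main result of this section says that $\Sigma$ is, for large numbers, the only obstruction.

\begin{thm}\label{thm:real}
For $d\in\mathbb{N}$ and $0<\varepsilon<1$ there is a constant $B$ with the following property. Let $\beta>B$ be an algebraic integer of degree $d$ such that
\begin{equation}\label{margin}
\operatorname{dist}(\beta/\beta',\Sigma)\geq\varepsilon\,|\beta/\beta'|\quad\text{for all conjugates }\beta'\neq\beta .
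\end{equation}
Then $\beta-1$ is the growth rate of a right-angled Coxeter group.
\end{thm}

Since $\Sigma$ is closed and the ratios $\beta/\beta'$ do not change when $\beta$ is multiplied by an integer, Theorem~\ref{thm:real} and Proposition~\ref{sub:nec} give the following.

\begin{cor}
For a positive algebraic integer $\beta$ the following are equivalent.
\begin{enumerate}
\item $n\beta-1$ is the growth rate of a right-angled Coxeter group for some $n\in\mathbb{N}$.
\item $n\beta-1$ is the growth rate of a right-angled Coxeter group for all large $n\in\mathbb{N}$.
\item $\beta/\beta'\notin\Sigma$ for all conjugates $\beta'\neq\beta$.\qed
\end{enumerate}
\end{cor}

The proof of the theorem has two stages. We first place the zeros where we want them, using real weights. We then pass to an unweighted graph and correct its coefficients exactly.

\subsection{}\label{sub:large}
Let $\cW$ be the smallest set of rational functions of $z$ which contains $1$ and is closed under products and under the operations
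$$T_tw=\frac{1}{1+t(1-zw)},\qquad t>0 .$$
Every $w\in\cW$ satisfies $w(1)=1$. A \emph{recipe} for $w$ is an expression which builds $w$ from $1$ by these operations. It is \emph{regular} at $\zeta\in\mathbb{C}$ if none of its denominators $1+t(1-zw')$ vanishes at $\zeta$. In that case $w(\zeta)$ is finite and non-zero, and depends continuously on the parameters $t$. At each step, a given point $\zeta$ excludes at most one value of $t$. So arbitrarily small changes of the parameters make a recipe regular on any given finite set.

To each recipe we attach a subcritical weighted graph $(G,p)$ and a set $N$ of vertices such that
\begin{equation}\label{gadget}
w(z)=\frac{R(z)}{R(1)},\qquad R(z)=\frac{I(G-N,-zp)}{I(G,-zp)} .
\end{equation}
For $w=1$ we take the empty graph, and for a product we take the disjoint union. For $T_tw$ we add a vertex $v$ of weight $t/((1+t)R(1))$ adjacent to $N$, and the new set $N$ is $\{v\}$. By \eqref{rec}, this multiplies $I(G,-zp)$ by $(1+t(1-zw))/(1+t)$, so \eqref{gadget} holds for $T_tw$. The new graph is subcritical, because $0<w\leq1$ on $[0,1]$ by Lemma~\ref{sub:basic}. Note that $I(G,-\zeta p)\neq0$ whenever the recipe is regular at $\zeta$.

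\begin{lem}
If $\zeta\notin\Sigma$, then some $w\in\cW$ has a recipe regular at $\zeta$ and satisfies $|w(\zeta)|>1$.
\end{lem}
\begin{proof}
Suppose not. If $w$ has a recipe regular at $\zeta$, then $\operatorname{Re}(1-\zeta w(\zeta))\geq0$, since otherwise $|T_tw(\zeta)|>1$ for small $t$. By induction, all recipes are therefore regular at $\zeta$.

Let $U$ be the closure of $\{w(\zeta):w\in\cW\}$, and let $\cC$ be the closed convex cone generated by $1-\zeta U$. Since $\zeta\neq1$, we have $T_t1(\zeta)\to0$ as $t\to\infty$. Thus $0\in U$ and $1\in\cC$, so $\cC$ is a sector. The set $U$ is closed under products. For $u\in U$ and $t>0$ it therefore contains
$$\lim_{n\to\infty}\Big(1+\frac tn(1-\zeta u)\Big)^{-n}=e^{-t(1-\zeta u)} .$$
Hence $e^{-c}\in U$ for all $c\in\cC$. This is \eqref{sigma} for $\zeta$, a contradiction.
\end{proof}

\subsection{}\label{sub:conv}
Let $F\in\R[z]$ satisfy $F(0)=1$ and have no root in $\Sigma$. Multiple roots are allowed. Let $\cW_F$ be the set of functions which have a recipe regular at all roots of $F$. They define units of the algebra $A=\R[z]/(F)$.

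\begin{lem}
The convex hull of the image of $\cW_F$ in $A$ is the whole of $A$.
\end{lem}
\begin{proof}
We may assume that $F\neq1$. The linear span of $\cW_F$ in $A$ is a subalgebra. It contains the unit $T_t1=(1+t-tz)^{-1}$ for small $t$, hence its inverse, and hence $z$. So the span is $A$.

If the lemma fails, there is a non-zero linear form $\ell:A\to\R$ which is bounded above on $\cW_F$, say by $M$. The algebra $A$ is a product of local algebras. Choose a root $\zeta$ of $F$ such that $\ell$ does not vanish on the factor $A_\zeta$ belonging to $\{\zeta,\bar\zeta\}$. By Lemma~\ref{sub:large} and a small change of parameters, there is $w_0\in\cW_F$ with $|w_0(\zeta)|>1$.

The real roots of $F$ exceed $1$, so for large $t$ the function $T_t1$ is negative at all of them. Fix such a $t$, and choose $k$ so that $w=w_0^{2k}\,T_t1$ satisfies $|w(\zeta)|>1$. At a non-real point, the argument of $T_t1$ is strictly monotone in $t$. After a small change of $t$, the function $w\in\cW_F$ therefore takes no positive real value at any root of $F$.

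Choose $u\in A_\zeta$ with $\ell(u)\neq0$. The sequence $\ell(w^nu)$ is non-zero and satisfies a linear recurrence whose characteristic roots all have modulus $|w(\zeta)|$. Thus
$$\limsup_{n\to\infty}|\ell(w^nu)|^{1/n}>1 .$$
Since $\cW_F$ spans $A$, the same inequality holds for some $u\in\cW_F$. For this $u$, the series $\sum_n(M-\ell(w^nu))s^n$ has non-negative coefficients and radius of convergence less than $1$. It is rational, and its poles are among $1$ and the numbers $1/w(\zeta')$ with $F(\zeta')=0$. None of these lies in $(0,1)$, which contradicts Pringsheim's theorem.
\end{proof}

\subsection{}\label{sub:weighted}
We can now prescribe zeros with real weights, leaving room for a later correction.

\begin{prop}
Let $F$ be as in Section~\ref{sub:conv}. There is a graph $G$, of independence number $\alpha\geq1$, with the following property. For every $\kappa\geq1$ there are positive weights $p$, positive numbers $\varepsilon_1,\dots,\varepsilon_\alpha$ and a polynomial $g\in\R[z]$ such that
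\begin{equation}\label{target}
I(G,-zp)+\sum_{k=1}^{\alpha}\varepsilon_k(-z)^k=(1-z)F(z)g(z),
\end{equation}
$Fg>0$ on $[0,1]$, and $\varepsilon_k^{1/k}>\kappa\,\varepsilon_{k+1}^{1/(k+1)}$ for $1\leq k<\alpha$.
\end{prop}
\begin{proof}
Let $A'=\R[z]/((1-z)F)=\R\times A$. By Lemma~\ref{sub:conv}, the element $z^{-1}\in A$ is an interior point of the convex hull of finitely many functions $w_1,\dots,w_m\in\cW_F$. (If $F=1$, take $m=1$ and $w_1=1$.) All of them take the value $1$ at $z=1$. Hence they span $A'$, and
$$z^{-1}=\sum_jy^0_jw_j\ \text{ in }A',\qquad\text{with all }y_j^0>0 .$$
Let $G_j$, $N_j$ and $R_j$ be attached to $w_j$ as in \eqref{gadget}. Form the disjoint union of the $G_j$, add a clique $\{v_1,\dots,v_m\}$, and join $v_j$ to $N_j$. This is the graph $G$. For $y\in\R_{>0}^m$, give $v_j$ the weight $y_j/R_j(1)$. Then
$$I(G,-zp)=Q(z)\Big(1-z\sum_jy_jw_j(z)\Big),\qquad Q(z)=\prod_jI(G_j,-zp).$$
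The polynomial $Q$ is positive on $[0,1]$ and is a unit in $A'$. So the right hand side defines a surjective affine map $\R^m\to A'$ in the variable $y$, which vanishes at $y^0$.

For $y=y^0$, the function $z\sum_jy_jw_j(z)$ has positive derivative on $[0,1]$ and equals $1$ at $z=1$. Hence $I(G,-zp)/(1-z)$ is positive on $[0,1]$. Now choose very small $\varepsilon_k>0$ satisfying the required inequalities. By surjectivity there is $y$ close to $y^0$ for which the left hand side of \eqref{target} vanishes in $A'$. Its quotient by $1-z$ is still positive on $[0,1]$.
\end{proof}

\subsection{}\label{sub:join}
The correction is made by a join of unions of cliques, a device taken from \cite{AMSE87}. We use Hilbert's solution of Waring's problem \cite{Hi09}: for each $D$ there is $\gamma$ such that every non-negative integer is a sum of at most $\gamma$ $D$-th powers of positive integers.

\begin{lem}
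For each $D\in\mathbb{N}$ there is $\kappa(D)\geq1$ with the following property. If $e_1,\dots,e_D$ are non-negative integers with $e_k^{1/k}\geq\kappa(D)\,e_{k+1}^{1/(k+1)}$ for $1\leq k<D$, then $1+\sum_ke_kx^k$ is the independence polynomial of a graph.
\end{lem}
\begin{proof}
For $D=1$ take a complete graph. For $D>1$ put $\kappa(D)=\max\{2\kappa(D-1),\,2^{D+1}\gamma\}$, and write $e_D=\sum_im_i^D$ with at most $\gamma$ terms. Let $H_i$ consist of $D$ disjoint copies of $K_{m_i}$. The join of the $H_i$ has independence polynomial
$$1+\sum_i\big((1+m_ix)^D-1\big).$$
Its coefficient of $x^D$ is $e_D$. For $1\leq k<D$, its coefficient of $x^k$ is at most $2^D\gamma\,e_D^{k/D}\leq e_k/2$. Subtracting these coefficients from $e_1,\dots,e_{D-1}$ leaves a sequence which satisfies the hypothesis for $D-1$. We finish by induction and one more join.
\end{proof}

\subsection{}
We are ready to prove Theorem~\ref{thm:real}. For a finite multiset $S$ of positive numbers, let $\pi_k(S)$ be the product of its $k$ largest elements. The notation $\asymp$ means equality up to positive factors that are bounded above and below.

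\begin{proof}[Proof of Theorem~\ref{thm:real}]
Suppose that there is a sequence of counterexamples with $\beta\to\infty$. We suppress its index, and all limits refer to this sequence. Passing to a subsequence, we may assume that each of the $d-1$ ratios $\beta/\beta'$ converges or tends to infinity. Accordingly we call $\beta'$ \emph{large} or \emph{small}. Let $z_1,\dots,z_\nu$ be the finite limits. By \eqref{margin} they lie outside $\Sigma$, and $F(z)=\prod_i(1-z/z_i)$ has real coefficients. Condition \eqref{margin} also gives $|\beta'|<\beta$ and $|\arg\beta'|\leq\pi-\varepsilon$. Since the norm of $\beta$ is a non-zero integer, we have $|\beta'|\geq\beta^{-d}$.

By P\'olya's theorem \cite[Theorem 56]{HLP}, a real polynomial which is positive on $[0,\infty)$ has only positive coefficients after multiplication by a sufficiently high power of $1+x$. Choose $N\geq1$ such that all coefficients of $(1-2x\cos\varepsilon+x^2)(1+x)^{2N}$ are positive. Let $G$ and $\alpha$ be given by Proposition~\ref{sub:weighted}, and put
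$$L=2d^2N+1,\qquad D=\alpha+L+(N+1)(d-\nu-1).$$
Take $p$, $\varepsilon_k$ and $g$ from that proposition with $\kappa=\kappa(D)$. Write $P(z)=\sum_{k=0}^{\alpha}a_k(-z)^k$ for the polynomial \eqref{target}. All $a_k$ are positive, and $\deg g=\alpha-\nu-1$.

\textit{Step 1: a real multiple of the minimal polynomial.} Let $f(x)=(1+\beta x)\prod_{\beta'}(1+\beta'x)\in\Z[x]$, and put
$$c(x)=g(-\beta x)\,(1+\sqrt\beta\,x)^L\prod_{\beta'\text{ small}}(1+|\beta'|x)^N .$$
Then $fc$ has degree $D$ and is the product of the two real polynomials
$$g(-\beta x)(1+\beta x)\prod_{\beta'\text{ large}}(1+\beta'x)\qquad\text{and}\qquad(1+\sqrt\beta\,x)^L\prod_{\beta'\text{ small}}(1+\beta'x)(1+|\beta'|x)^N .$$
The first has degree $\alpha$ and coefficients $(a_k+o(1))\beta^k$. In the second we group complex conjugate factors. By the choice of $N$, each coefficient changes only by a bounded positive factor when every $\beta'$ is replaced by $|\beta'|$.

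Let $S$ be the multiset consisting of $\alpha$ copies of $\beta$, $L$ copies of $\sqrt\beta$, and $N+1$ copies of $|\beta'|$ for each small $\beta'$. All but its $\alpha$ largest elements are $o(\beta)$. Hence the coefficient of $x^k$ in $fc$ is
\begin{equation}\label{coef}
(a_k+o(1))\beta^k\quad\text{for }k\leq\alpha,\qquad\qquad\asymp\pi_k(S)\quad\text{for }\alpha\leq k\leq D .
\end{equation}

\textit{Step 2: rounding.} Round the coefficients of $c$ to nearest integers, obtaining $\tilde c\in\Z[x]$ with $\tilde c(0)=c(0)=1$. We claim that \eqref{coef} also holds for $f\tilde c$.

Let $S_1$ be the multiset of the moduli of all $d$ conjugates of $\beta$. Let $S_2$ consist of $\alpha-\nu-1$ copies of $\beta$, $L$ copies of $\sqrt\beta$, and $N$ copies of $|\beta'|$ for each small $\beta'$. Then $|S_2|=\deg c$. The elements of $S_2$ below $1$ have product at least $\beta^{-d^2N}$. By the choice of $L$, it follows that $\pi_i(S_2)\geq\sqrt\beta$ for $1\leq i\leq|S_2|$.

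The coefficient of $x^k$ in $f(\tilde c-c)$ is a sum of boundedly many terms $O(\pi_{k-i}(S_1))$ with $1\leq i\leq|S_2|$. Since
$$\pi_{k-i}(S_1)\,\pi_i(S_2)\leq\pi_k(S_1\cup S_2)\leq\pi_k(S),$$
this coefficient is $o(\pi_k(S))$. The claim follows.

\textit{Step 3: the graph.} Replace each vertex $v$ of $G$ by a clique of size $\lfloor\beta p_v\rfloor$, and join the cliques of adjacent vertices completely. The resulting graph $G'$ satisfies $I(G',x/\beta)\to I(G,xp)$. Write
$$f(x)\tilde c(x)-I(G',x)=\sum_{k=1}^{D}e_kx^k,\qquad e_k\in\Z .$$
By \eqref{target} and \eqref{coef}, we have $e_k=(\varepsilon_k+o(1))\beta^k$ for $k\leq\alpha$, and $e_k\asymp\pi_k(S)$ for $k\geq\alpha$. For $\alpha\leq k<D$, let $\sigma$ be the $(k+1)$-st largest element of $S$. Then $\pi_k(S)\geq\beta^\alpha\sigma^{k-\alpha}$, and so
$$\frac{e_{k+1}^{\,k}}{e_k^{\,k+1}}\asymp\frac{\sigma^k}{\pi_k(S)}\leq\Big(\frac\sigma\beta\Big)^{\alpha}\longrightarrow0 .$$
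Thus the $e_k$ eventually satisfy the hypothesis of Lemma~\ref{sub:join}, and we obtain a graph $H$ with
$$I(G'\vee H,x)=f(x)\tilde c(x).$$
The polynomials $I(G'\vee H,-z/\beta)$ have degree $D$, vanish at $z=1$, and converge coefficientwise to $P(z)$. Their quotients by $1-z$ converge to $Fg$, so they are eventually positive on $[0,1]$. This means that $\beta(G'\vee H)=\beta$, a contradiction.
\end{proof}

\section{Description of the set of limit points}\label{sec:limit}

\subsection{}
For $j\geq3$, the polynomial $\lambda^{j+3}-\lambda^{j+1}-\lambda^j+1$ vanishes at $1$, has negative derivative there, and is positive at $\rho$. By Descartes' rule it has exactly one root $\lambda_j>1$. These roots increase to $\rho$. Let $\mu\in(1,\rho)$ be the positive root of $\mu^4=\mu+1$. We will use the identities
$$\rho^5=\rho^4+1=2+\rho+\rho^{-1}.$$

\begin{thm}\label{thm:limit}
The limit points of the set of growth rates of right-angled Coxeter groups are exactly the numbers $1+\lambda+\lambda^{-1}$ with
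$$\lambda\in\{1,\mu\}\cup\{\lambda_j:j\geq3\}\cup[\rho,\infty).$$
In particular, the growth rates are dense in $[\rho^4,\infty)$ and nowhere dense below $\rho^4$. Every limit point is a limit of growth rates $\tau(G)$ with $G$ a tree.
\end{thm}

We prove the equivalent statement for $\beta(G)$, whose limit points are to be the numbers $2+\lambda+\lambda^{-1}$. The plan of the proof follows Hoffman \cite{Ho72} below the threshold and Shearer \cite{Sh89} above it.

\subsection{}\label{sub:tail}
For a connected graph $H$ with root $v$, and for $0<x<1/\beta(H-v)$, put
$$y_H(x)=x\,\frac{I(H-N[v],-x)}{I(H-v,-x)},\qquad\text{so that}\quad I(H,-x)=I(H-v,-x)\,(1-y_H(x)).$$
By Lemma~\ref{sub:basic}, $y_H$ is strictly increasing, and $x<1/\beta(H)$ if and only if $y_H(x)<1$. If the root is a new vertex joined to the roots of disjoint graphs $H_1,\dots,H_m$, then $y_H=x/\prod_i(1-y_{H_i})$.

Let $H^k$ be obtained by attaching a path with $k$ new vertices at $v$, rooted at its far end. Then $y_{H^k}=\phi^k(y_H)$, where $\phi(y)=x/(1-y)$. The numbers $\beta(H^k)$ are strictly increasing, and we denote their limit by $\omega(H)$.

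For $x>1/4$ the map $\phi$ has no real fixed point, so every orbit in $[0,1)$ leaves this interval. Hence $\omega(H)\geq4$. For $0<x\leq1/4$ write
$$x=r(1-r),\qquad 0<r\leq\tfrac12 .$$
The fixed points of $\phi$ are $r$ and $1-r$. Orbits starting in $[0,1-r)$ stay there and converge to $r$, while orbits starting in $(1-r,1)$ eventually reach $[1,\infty)$. For $x\leq1/4$ with $x<1/\beta(H-v)$, we conclude that
\begin{equation}\label{crit}
x\leq1/\omega(H)\iff y_H(x)\leq1-r .
\end{equation}
Since $1-r$ decreases with $x$, equality on the right implies $x=1/\omega(H)$.

Let $T(i,j)$ be the path on $i+j+1$ vertices, rooted so that the two sides have $i$ and $j$ vertices. For $j\geq1$, let $D_j$ consist of a root joined to a leaf and to the root of $T(1,1)^{j-1}$. The \emph{paw} is a triangle with a pendant edge, rooted at a vertex of degree two.

\begin{lem}
\begin{enumerate}
\item We have $\omega(H)=4$ if $H$ is a point, a triangle, $T(1,1)$ or $T(1,2)$.
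\item We have $\omega(T(1,j))=2+\lambda_j+\lambda_j^{-1}$ for $j\geq3$, and $\omega(T(2,2))=2+\mu+\mu^{-1}$.
\item We have $\omega(H)\geq\rho^5$ if $H$ is the star $K_{1,3}$ rooted at its centre, one of the $D_j$, $T(2,3)$, $C_4$, $C_5$ or the paw.
\end{enumerate}
\end{lem}
\begin{proof}
At $x=1/4$, the values of $y_H$ in (1) are $\frac14,\frac12,\frac49,\frac12$. So (1) follows from \eqref{crit}.

For $x<1/4$ put $\theta=r/(1-r)$ and $\lambda=1/\theta$, so that $1/x=2+\lambda+\lambda^{-1}$. The path $P_j$, rooted at an end, has the value $y_j=\phi^j(0)<r$. By induction,
$$1-y_j=(1-r)\,\frac{1-\theta^{j+2}}{1-\theta^{j+1}} .$$
For $T(i,j)$, equality in \eqref{crit} reads $r=(1-y_i)(1-y_j)$. For $T(1,j)$ this becomes
$$\theta(1+\theta)^2(1-\theta^{j+1})=(1+\theta+\theta^2)(1-\theta^{j+2}),$$
that is, $\theta^{j+3}-\theta^3-\theta^2+1=0$. For $T(2,2)$ it becomes $\theta(1+\theta+\theta^2)^2=(1+\theta)(1+\theta^2)^2$, that is, $\theta^4+\theta^3=1$. These equations hold for $\lambda=\lambda_j$ and $\lambda=\mu$ respectively, which proves (2).

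For (3) take $x=\rho^{-5}$. Then
$$1-x=\rho^{-1},\qquad r=\rho^{-3},\qquad 1-r=\rho^{-2},\qquad I(P_3,-x)=(1-x)^2-x=\rho^{-4}.$$
The star has $y_H=x/(1-x)^3=\rho^{-2}$. The graph $T(1,1)$ has $y_H=x/(1-x)^2=r$, and so does every $T(1,1)^k$. Hence $D_j$ has $y_H=x/((1-x)(1-r))=\rho^{-2}$. The graphs $T(2,3)$, $C_4$ and the paw all have $y_H=x(1-x)/I(P_3,-x)=\rho^{-2}$. Finally, $C_5$ has
$$y_H=\frac{x}{(1-y_3)(1-y_4)}>\frac{x}{(1-y_2)(1-y_3)}=\rho^{-2}.$$
In each case $y_H\geq1-r$, and (3) follows from \eqref{crit}.
\end{proof}

\subsection{}\label{sub:below}
The numbers in parts (1) and (2) of Lemma~\ref{sub:tail} are limit points, and they are approached by trees. We show that there are no others below $\rho^5$.

\begin{prop}
Let $b_0<\rho^5$. There is $j_0$ such that every sufficiently large connected graph $G$ with $\beta(G)\leq b_0$ is a cycle, or is obtained by joining with a path the roots of two graphs from the list
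$$\text{point},\qquad\text{triangle},\qquad T(2,2),\qquad T(1,j)\quad(1\leq j<j_0).$$
Consequently, every limit point of $\{\beta(G)\}$ below $\rho^5$ occurs in Lemma~\ref{sub:tail}(1) or (2).
\end{prop}
\begin{proof}
Choose $j_0\geq3$ with $\omega(T(1,j_0))>b_0$. Call a rooted graph \emph{forbidden} if it is $T(1,j_0)$ or one of the graphs in Lemma~\ref{sub:tail}(3). The graph $D_j$ contains $T(1,j_0)$ for $j\geq j_0$. So there is a single $K\geq j_0$ such that $\beta(H^K)>b_0$ for all forbidden $H$. None of these graphs $H^K$ is a subgraph of $G$. Since $\beta(K_{1,m})\to\infty$, the degrees of $G$ are bounded in terms of $b_0$. Hence $G$ contains a path as long as we wish.

Let $u$ lie on a path with at least $2K$ vertices on each side of $u$. We claim that $u$ has degree two. Suppose that $u$ has a third neighbour $u'$. If $u'$ is off the path, or at distance more than $K$ from $u$ along the path, we use $u'$ as a leaf and find $T(1,K)^K$. If $u'$ lies on the path at distance at most $K$ from $u$, we use as a leaf the neighbour of $u$ on that side, and continue from $u$ along the edge $uu'$. Again we find $T(1,K)^K$. This contains $T(1,j_0)^K$, so the claim holds.

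Thus $G$ contains a long path of vertices of degree two. If this path lies on a cycle, then the claim applies to every vertex of that cycle, and $G$ is a cycle. Otherwise its edges are bridges. Extend it in both directions until a vertex of degree different from two is reached. Let $v$ be one of these two vertices, and let $H$ be the part of $G$ which hangs at $v$, rooted at $v$. Then $H$ has no forbidden rooted subgraph.

Assume that $H$ is not a point. Since the star is forbidden, $v$ has exactly two neighbours $u$ and $u'$ in $H$.

\textit{Case 1:} The vertices $u$ and $u'$ are adjacent. Since the paw is forbidden, $H$ is a triangle.

\textit{Case 2:} They are not adjacent, and neither is a leaf. Since $D_1$ and $C_4$ are forbidden, each has exactly one further neighbour, and these neighbours are distinct. Since $C_5$ and $T(2,3)$ are forbidden, both are leaves. So $H=T(2,2)$.

\textit{Case 3:} One of them is a leaf. Since all $D_j$ are forbidden, the other branch is a path. So $H=T(1,j)$, and $j<j_0$.

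This proves the first assertion. Now let pairwise distinct numbers $\beta(G_n)$ converge to $b<\rho^5$. We may assume that the $G_n$ are connected. Their orders tend to infinity. After passing to a subsequence, either all $G_n$ are cycles, or all are obtained from the same two rooted graphs $H$ and $H'$.

Cycles contain long paths, and $I(C_m,-x)=r^m+(1-r)^m>0$ for $x\leq1/4$. So in the first case $b=4$.

In the second case $b\geq\omega:=\max\{\omega(H),\omega(H')\}$. Let $x<1/\omega$. Deleting a middle edge splits $G_n$ into $H^k$ and $H'^{\,l}$ with $k,l\to\infty$, and
$$I(G_n,-x)=I(H^{k-1},-x)\,I(H'^{\,l-1},-x)\,\big(1-y_{H^k}(x)-y_{H'^{\,l}}(x)\big).$$
By \eqref{crit} and strict monotonicity, $y_H(x)$ and $y_{H'}(x)$ are less than $1-r$. So $y_{H^k}(x)$ and $y_{H'^{\,l}}(x)$ tend to $r<1/2$. As both functions are increasing, $I(G_n,-\,\cdot\,)$ is positive on $[0,x]$ for large $n$. Hence $b\leq1/x$, and so $b=\omega$.
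\end{proof}

\subsection{}\label{sub:above}
It remains to fill the half-line. We build caterpillars greedily, as in \cite{Sh89}. Near $\rho^5$ the individual steps of the recursion need not be expanding, and we control their product by an auxiliary function.

\begin{prop}
Every $b>\rho^5$ is the limit of a strictly increasing sequence $\beta(G_k)$, where the $G_k$ are trees.
\end{prop}
\begin{proof}
Put $x=1/b=r(1-r)$ with $r<1/2$, and $c=(1-x)(1-r)$. At $x=\rho^{-5}$ we have $c=r$. Since $c$ decreases and $r$ increases with $x$, here we have $c>r$.

Let $G_0$ be empty and $u_0=0$. Let $G_k$ consist of a new root, joined to the root of $G_{k-1}$ (if $k>1$) and to $j_k$ new leaves. Then
$$u_k:=y_{G_k}(x)=\phi(u_{k-1})\,(1-x)^{-j_k}.$$
We take $j_k\geq0$ maximal subject to $u_k\leq1-r$. This is possible because $\phi(u_{k-1})\leq1-r$. By maximality,
$$c<u_k\leq1-r\qquad(k\geq1).$$
In particular $\beta(G_k)<b$, and these numbers increase strictly to a limit $b'\leq b$.

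Suppose that $b'<b$, and put $x'=1/b'$ and $\eta=\log(x'/x)>0$. Then $u_k\leq u_k':=y_{G_k}(x')<1$, so the numbers $\delta_k=\log(u_k'/u_k)$ are bounded. We have $\delta_1\geq\eta$. Since $s\mapsto-\log(1-e^s)$ is convex, for $k\geq2$ we have
\begin{equation}\label{expand}
\delta_k\geq\eta+\log\frac{1-u_{k-1}}{1-u'_{k-1}}\geq\eta+m_{k-1}\delta_{k-1},\qquad m_k:=\frac{u_k}{1-u_k}.
\end{equation}
If $u_k\geq1/2$ for all large $k$, then \eqref{expand} gives $\delta_k\to\infty$, which is absurd. So $u_k<1/2$ for infinitely many $k$. In particular $c<1/2$. This forces $r>1/3$, since $r\leq1/3$ would give $c\geq14/27$.

Now put
$$\psi(u)=1-u-\frac xu=\frac{(u-r)(1-r-u)}{u}.$$
Then $0\leq\psi(u_k)\leq1$ for $k\geq1$, and a direct computation gives $\psi(\phi(u))=\frac{u}{1-u}\,\psi(u)$.

\textit{Claim:} For $k\geq2$ we have $\psi(u_k)\leq m_{k-1}\psi(u_{k-1})$.

Put $s=\phi(u_{k-1})$. We must show that $\psi(u_k)\leq\psi(s)$. This is clear if $j_k=0$, so let $j_k\geq1$. The function $t(1-t)^2$ decreases on $[1/3,1]$, so $c(1-c)^2\leq r(1-r)^2$. Dividing by $1-r$ gives $(1-x)(1-c)^2\leq x$. Therefore
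$$su_k\geq\frac{s^2}{1-x}\geq\frac{x^2}{(1-x)(1-c)^2}\geq x,$$
and $\psi(s)-\psi(u_k)=(u_k-s)\big(1-\frac{x}{su_k}\big)\geq0$. This proves the claim.

By \eqref{expand}, the claim and induction, $\delta_k\geq k\eta\,\psi(u_k)$ for all $k\geq1$. Since $r<c$ and $1/2<1-r$, the function $\psi$ has a positive lower bound on $[c,1/2]$. This interval contains infinitely many $u_k$. So $\delta_k$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The limit points of $\{\beta(G)\}$ below $\rho^5$ are given by Lemma~\ref{sub:tail} and Proposition~\ref{sub:below}. By Proposition~\ref{sub:above}, every point of $(\rho^5,\infty)$ is a limit point approached by trees, and hence so is $\rho^5$. Subtracting $1$ gives the theorem.
\end{proof}

\end{document}
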